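\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,hyperref}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\F}{\mathcal{F}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short existence proof for a memristor model]{A short existence proof for the memristor model with Fermi--Dirac and Blakemore statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A short proof is given of the theorem of Herda, J\"ungel, and Portisch on global weak solutions to a drift--diffusion model for electrons, holes, and oxygen vacancies with mixed boundary conditions in dimension at most three. Because the vacancy density lies between zero and one, it can be treated as part of the doping profile, and the classical monotonicity argument for two species applies. Existence then follows from Schauder's theorem and two $L^2$ estimates, without any iteration. The solutions are more regular than those constructed before, and they are bounded for bounded initial data without an elliptic regularity hypothesis.
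\end{abstract}

\maketitle

\section{Introduction}

The resistance of an oxide-based memristor depends on the distribution of oxygen vacancies, which move in the electric field and thereby record the voltage applied in the past. Herda, J\"ungel, and Portisch \cite{HJP25} proved the global solvability of a model for such a device, with Fermi--Dirac statistics for electrons and holes and Blakemore statistics for the vacancies. We give a simpler proof of their theorem.

\subsection{Model equations}

The unknowns are the densities $n$, $p$, $D$ of electrons, holes, and vacancies and the electric potential $V$. In $\Omega_T=\Omega\times(0,T)$, they solve
\begin{align}
  \pa_t n-\diver J_n=0, &\quad J_n=n\na(g(n)-V), \label{1.n}\\
  \pa_t p+\diver J_p=0, &\quad J_p=-p\na(g(p)+V), \label{1.p}\\
  \pa_t D+\diver J_D=0, &\quad J_D=-D\na(h(D)+V), \label{1.D}\\
  \lambda^2\Delta V&=n-p-D+A(x). \label{1.V}
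\end{align}
Here $\lambda$ is the Debye length, $A$ is the doping profile, $h(s)=\log s-\log(1-s)$, and $g$ is the inverse of
\[
  \F_{1/2}(y)=\frac{2}{\sqrt\pi}\int_0^\infty\frac{\sqrt\sigma}{1+e^{\sigma-y}}\,d\sigma,\quad y\in\R.
\]
The initial and boundary conditions are
\begin{equation}\label{1.bc}
\begin{aligned}
  &(n,p,D)(0)=(n^I,p^I,D^I)\ \text{ in }\Omega, &\quad&
  (n,p,V)=(\bar n,\bar p,\bar V)\ \text{ on }\Gamma_D,\\
  &J_n\cdot\nu=J_p\cdot\nu=\na V\cdot\nu=0\ \text{ on }\Gamma_N, &&
  J_D\cdot\nu=0\ \text{ on }\pa\Omega.
\end{aligned}
\end{equation}
With $a(s)=sg'(s)$ and $L(s)=-\log(1-s)$, the diffusion terms mean
\[
  n\na g(n)=a(n)\na n,\qquad p\na g(p)=a(p)\na p,\qquad D\na h(D)=\na L(D).
\]
All we need to know about $g$ is that $a$ extends continuously to $[0,\infty)$ and that
\begin{equation}\label{1.a}
  0<c\le a(s)\le C(1+s^{2/3})\quad\text{for }s\ge0;
\end{equation}
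see Appendix \ref{sec.app}. The free energy of the system is
\begin{gather*}
  E(n,p,D,V)=\int_\Omega\Big(\mathcal G(n|\bar n)+\mathcal G(p|\bar p)+H(D)+D\bar V
  +\frac{\lambda^2}{2}|\na(V-\bar V)|^2\Big)dx,\\
  \text{where}\quad\mathcal G(s|\bar s)=\int_{\bar s}^s(g(\sigma)-g(\bar s))\,d\sigma,\qquad
  H(s)=\int_{1/2}^s h(\sigma)\,d\sigma.
\end{gather*}

\subsection{Mathematical difficulties}

There are two obstacles. First, the drift terms are quadratic, while mixed boundary conditions on a Lipschitz domain give little more than $\na V\in L^2(\Omega)$. For two oppositely charged species, the worst contribution of the drift to an $L^2$ estimate has a good sign. This sign is lost if one estimates all three densities together. Second, $L$ is singular at $D=1$, so one has to show that this value is attained only on a null set.

\subsection{State of the art and key ideas}

The bipolar model with Fermi--Dirac statistics was analyzed in \cite{GaGr89,Jue96}. Three-species memristor models were treated in \cite{JJZ23} for linear and in \cite{JuVe24} for degenerate diffusion, and a two-dimensional perovskite model with the present statistics in \cite{AGL24}. For \eqref{1.n}--\eqref{1.bc} in three dimensions, the only existence proof known to us is that of \cite{HJP25}, which is also the one presented in the review \cite{Jue26}. It draws its uniform bounds from the free energy. This calls for a two-parameter family of approximate energies, an iteration that raises the integrability of the densities, and estimates for $\F_{1/2}''$; the singular term is identified by Minty's trick. None of these is needed here. We proceed as follows.

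\begin{itemize}
\item We estimate $(n,p)$ separately from $D$. As long as $0\le D\le1$, the pair $(n,p)$ solves a bipolar model with the bounded doping profile $A-D$. The good sign is therefore available, and it gives both a maximum principle and an $L^2(0,T;H^1(\Omega))$ bound.
\item To have $0\le D\le 1$ already for the approximate solutions, we make the vacancy mobility vanish at $D=1$. This also removes the singularity of the diffusion coefficient. The equations for $n$, $p$, $V$ and the free energy stay as they are.
\item The singular term is identified by pointwise convergence in $[0,\infty]$.
\end{itemize}
The free energy inequality plays no role in the construction and is verified at the end.

The ingredients have precedents. The sign argument, combined with truncation and an exponentially growing upper barrier, is classical for the bipolar model; see, e.g., \cite{GaGr89,Jue96}. The work closest to ours is \cite{ABCHM25}, where a bounded ion density is grouped with the doping profile and the sign argument enters a Stampacchia iteration for the \emph{stationary} problem. Mobilities that vanish at saturation are familiar from volume-filling models \cite{HiPa01}. The use of mass conservation to control the mean value of $L(D)$ comes from \cite{CCFG21,HJP25}, and the formal computation behind the energy inequality is that of \cite{HJP25}. Our contribution is to combine these devices into a direct proof for the evolution problem.

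\subsection{Main results}

We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$, $q'$ for the conjugate exponent, $|B|$ for the Lebesgue measure of $B$, and $s^+=\max\{s,0\}$. The functions in $W^{1,q}(\Omega)$ with zero trace on $\Gamma_D$ form the space $W^{1,q}_D(\Omega)$, and $H^1_D(\Omega)=W^{1,2}_D(\Omega)$. The hypotheses are taken from \cite{HJP25}.

\begin{itemize}
\item[(A1)] $\Omega\subset\R^d$, $1\le d\le3$, is a bounded Lipschitz domain. Its boundary is the disjoint union of a set $\Gamma_D$ of positive surface measure and a relatively open set $\Gamma_N$.
\item[(A2)] $T,\lambda>0$ and $A\in L^\infty(\Omega)$.
\item[(A3)] $\bar n,\bar p,\bar V\in W^{1,\infty}(\Omega)$, and $\bar n,\bar p$ are positive in $\Omega$.
\item[(A4)] $n^I,p^I,D^I\in L^2(\Omega)$ are nonnegative, $D^I\le1$, and the mean value $D^I_\Omega$ of $D^I$ is less than one.
\end{itemize}

Let $E^I$ be the free energy of the initial densities and the potential they generate, and let
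\[
  \Lambda=2\big(\|\na(g(\bar n)-\bar V)\|_\infty^2+\|\na(g(\bar p)+\bar V)\|_\infty^2\big).
\]
The additional hypothesis $E^I<\infty$ of \cite{HJP25} is automatic if $\Lambda<\infty$. If $\Lambda=\infty$, we do not need it, and the energy inequality is void. Throughout,
\[
  \beta=\tfrac32\ \text{ if }d=3,\qquad \beta\in[\tfrac32,2)\ \text{ is arbitrary if }d=2,\qquad \beta=2\ \text{ if }d=1,
\]
and $Y=L^2(0,T;L^{3/2}(\Omega))\cap L^{3/2}(0,T;L^\beta(\Omega))$.

A \emph{weak solution} satisfies $n-\bar n$, $p-\bar p$, $V-\bar V\in L^2(0,T;H^1_D(\Omega))$ and, for all $t\in[0,T]$,
\begin{align}
  \int_\Omega(u(t)-u^I)\phi\,dx&=z_u\int_0^t\int_\Omega J_u\cdot\na\phi\,dxds\quad\text{for }u=n,p,D, \label{1.weak}\\
  \lambda^2\int_\Omega\na V(t)\cdot\na\psi\,dx&=-\int_\Omega(n-p-D+A)(t)\,\psi\,dx. \label{1.weakV}
\end{align}
Here $z_n=-1$ and $z_p=z_D=1$ are the charge numbers. The test functions are $\phi\in W_D^{1,\beta'}(\Omega)$ for $u=n,p$, $\phi\in H^1(\Omega)$ for $u=D$, and $\psi\in H^1_D(\Omega)$. The dissipation is
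\[
  P=\sum_{u=n,p,D}\int_\Omega\frac{|J_u|^2}{u}dx
  =\int_\Omega\big(n|\na(g(n)-V)|^2+p|\na(g(p)+V)|^2+D|\na(h(D)+V)|^2\big)dx.
\]
On $\{u=0\}$, the flux $J_u$ vanishes a.e., and the corresponding integrand is set to zero.

\begin{theorem}[Global existence]\label{thm.ex}
Under {\rm(A1)--(A4)}, problem \eqref{1.n}--\eqref{1.bc} has a weak solution with $n,p\ge0$ and $0\le D<1$ a.e.\ in $\Omega_T$ and
\begin{align*}
  &n,p\in L^\infty(0,T;L^2(\Omega)),\quad n,p,D,L(D)\in L^2(0,T;H^1(\Omega)),\quad V\in L^\infty(0,T;H^1(\Omega)),\\
  &n\na g(n),\ p\na g(p),\ J_n,\ J_p\in Y,\qquad D\na h(D),\ J_D\in L^2(\Omega_T),\\
  &\pa_tn,\pa_tp\in L^{3/2}(0,T;W_D^{1,\beta'}(\Omega)'),\qquad \pa_tD\in L^2(0,T;H^1(\Omega)').
\end{align*}
If $\Lambda<\infty$, then for all $t\in[0,T]$,
\begin{equation}\label{1.E}
  E(n,p,D,V)(t)+\frac12\int_0^tP\,ds\le E^I+(E^I+c_0)(e^{\Lambda t/4}-1),
\end{equation}
where $c_0$ depends only on $|\Omega|$ and the boundary data, and $E^I+c_0\ge0$.
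\end{theorem}

\begin{theorem}[Boundedness]\label{thm.bound}
If in addition $M_0:=\max\{\|n^I\|_\infty,\|p^I\|_\infty,\|\bar n\|_\infty,\|\bar p\|_\infty\}$ is finite, then this solution satisfies
\[
  0\le n,p\le M_0e^{Kt}\quad\text{a.e.\ in }\Omega_T,\qquad\text{where }K:=\lambda^{-2}(1+\|A\|_\infty).
\]
\end{theorem}

\begin{remark}[Comparison with \cite{HJP25}]\rm
Theorem \ref{thm.ex} contains \cite[Theorem 1]{HJP25}. There, $n$ and $p$ lie in $L^\infty(0,T;L^{5/3}(\Omega))\cap L^2(0,T;W^{1,\alpha}(\Omega))$, with $\alpha<8/5$, $\alpha<2$, $\alpha=2$ for $d=3,2,1$, and their fluxes lie in $L^2(0,T;L^{5/4}(\Omega))$. Two items in the arXiv version of that statement have to be read in the sense in which they are proved.

(i) The space for $\pa_tn,\pa_tp$ is printed as $L^{7/5}(0,T;W_D^{1,\gamma}(\Omega))$ with $\gamma=2\alpha/(4-\alpha)$. Taken literally, this would force $n^I\in W^{1,\gamma}(\Omega)$. The proof bounds the fluxes in $L^{7/5}(0,T;L^\gamma(\Omega))$, so the space is $L^{7/5}(0,T;W_D^{1,\gamma'}(\Omega)')$. Our result covers it, since $\gamma<4/3$, $\gamma<2$, $\gamma=2$ for $d=3,2,1$.

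(ii) The constant in the energy inequality is said to vanish if $\Lambda=0$. What vanishes is its excess over $E^I$, both in the proof in \cite{HJP25} and in \eqref{1.E}.

Our method uses that there are only two unbounded densities, of opposite charge. It does not give the extension to further Fermi--Dirac species mentioned in \cite[Remark 3]{HJP25}.
\end{remark}

Section \ref{sec.ex} contains the proof of Theorem \ref{thm.ex}, from which Theorem \ref{thm.bound} is read off in Section \ref{sec.bound}. Appendix \ref{sec.app} verifies \eqref{1.a}.

\section{Proof of Theorem \ref{thm.ex}}\label{sec.ex}

We use Schauder's fixed-point theorem and the following textbook facts. Let $X$ be $H^1_D(\Omega)$ or $H^1(\Omega)$, and let $W(X)=L^2(0,T;X)\cap H^1(0,T;X')$.

\emph{Linear problems.} By the Lax--Milgram lemma, the solution $V\in\bar V+H^1_D(\Omega)$ of \eqref{1.weakV} is a continuous affine function of $n-p-D\in H^1_D(\Omega)'$. If $\kappa$ is measurable on $\Omega_T$ and lies between two positive constants, $F\in L^2(\Omega_T)^d$, and $w_0\in L^2(\Omega)$, then there is a unique $w\in W(X)$ with $w(0)=w_0$ and $\langle\pa_tw,\phi\rangle=-\int_\Omega(\kappa\na w+F)\cdot\na\phi\,dx$ for all $\phi\in X$ and a.e.\ $t$. Its norm is controlled by the two constants and the norms of $F$ and $w_0$ (Lions' theorem \cite[Theorem 10.9]{Bre11}).

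\emph{Compactness.} Let $L^2(\Omega)$ embed continuously into a Banach space $Z$. A bounded subset of $L^2(0,T;H^1(\Omega))\cap H^1(0,T;Z)$ is relatively compact in $L^2(\Omega_T)$ (Aubin--Lions lemma \cite[Corollary 4]{Sim87}).

\emph{Chain rules.} Let $\bar u\in W^{1,\infty}(\Omega)$ and $u\in\bar u+W(X)$. If $f$ is Lipschitz continuous and piecewise $C^1$, and if $M\in C^1([0,T])$ satisfies $M\ge\bar u$, then
\begin{align}
  \int_0^t\langle\pa_tu,f(u)-f(\bar u)\rangle ds
  &=\bigg[\int_\Omega\int_{\bar u}^u(f(\sigma)-f(\bar u))\,d\sigma dx\bigg]_0^t, \label{2.chain1}\\
  \int_0^t\langle\pa_tu,(u-M)^+\rangle ds
  &=\Big[\tfrac12\|(u-M)^+\|_2^2\Big]_0^t+\int_0^t\int_\Omega M'(u-M)^+dxds. \label{2.chain2}
\end{align}
Both identities are clear if $u-\bar u\in C^1([0,T];X)$. They extend to all $u$, because such functions are dense in $W(X)\hookrightarrow C([0,T];L^2(\Omega))$ \cite[Proposition 23.23]{Zei90} and the test functions converge weakly in $L^2(0,T;X)$ along an approximating sequence. We also recall that the gradient of a Sobolev function vanishes a.e.\ on each of its level sets.

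\subsection{The drift terms}

Let $\bar M=\max\{\|\bar n\|_\infty,\|\bar p\|_\infty\}$ and $K=\lambda^{-2}(1+\|A\|_\infty)$. The following inequality, in which time is fixed, is the heart of the proof.

\begin{lemma}\label{lem.drift}
Let $n\in\bar n+H^1_D(\Omega)$ and $p\in\bar p+H^1_D(\Omega)$ be nonnegative, $0\le D\le1$, and $R>0$. Set $n^*=\min\{n,R\}$ and $p^*=\min\{p,R\}$, and let $V$ solve \eqref{1.weakV} with the densities $(n^*,p^*,D)$. Then, for every number $M\ge\bar M$,
\[
  \int_{\{n>M\}}n^*\na n\cdot\na V\,dx-\int_{\{p>M\}}p^*\na p\cdot\na V\,dx
  \le\frac K2\int_\Omega\big((n^2-M^2)^++(p^2-M^2)^+\big)dx.
\]
\end{lemma}

\begin{proof}
The function $\Phi(s)=\int_M^{\max\{s,M\}}\min\{\sigma,R\}d\sigma$ is Lipschitz continuous and nondecreasing, and $0\le\Phi(s)\le\frac12(s^2-M^2)^+$. Since $M\ge\bar M$, we have $\Phi(n),\Phi(p)\in H^1_D(\Omega)$. By \eqref{1.weakV}, the left-hand side of the claim equals
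\[
  \int_\Omega\na V\cdot\na(\Phi(n)-\Phi(p))dx
  =\frac1{\lambda^2}\int_\Omega\big((D-A)-(n^*-p^*)\big)(\Phi(n)-\Phi(p))dx.
\]
It remains to note that $(n^*-p^*)(\Phi(n)-\Phi(p))\ge0$ and $|D-A|\le\lambda^2K$.
\end{proof}

\subsection{Approximate problem}

For $k\ge1$ and $0\le s\le1$, define
\[
  b_k(s)=\min\Big\{\frac1{1-s},k\Big\},\qquad m_k(s)=s(1-s)b_k(s),\qquad L_k(s)=\int_0^sb_k(\sigma)d\sigma,
\]
with $b_k(1)=k$. Then
\[
  1\le b_k\le k,\qquad 0\le m_k(s)\le s,\qquad m_k(0)=m_k(1)=0,\qquad m_kh'=b_k,\qquad 0\le L_k\le L.
\]
Moreover, $m_k(s)=s$ and $L_k(s)=L(s)$ for $s\le1-1/k$. The approximate problem is \eqref{1.n}--\eqref{1.bc} with the initial data $n_k^I=\min\{n^I,k\}$, $p_k^I=\min\{p^I,k\}$, $D^I$ and with the vacancy flux
\[
  J_D=-\big(\na L_k(D)+m_k(D)\na V\big).
\]

\begin{lemma}[Existence for the approximate problem]\label{lem.approx}
Let $M_k=\max\{\bar M,\|n_k^I\|_\infty,\|p_k^I\|_\infty\}$. The approximate problem has a solution $(n_k,p_k,D_k,V_k)$ such that
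\begin{gather*}
  n_k-\bar n,\ p_k-\bar p\in W(H^1_D(\Omega)),\qquad D_k\in W(H^1(\Omega)),\\
  0\le n_k,p_k\le M_ke^{Kt},\qquad 0\le D_k\le1.
\end{gather*}
Its fluxes lie in $L^2(\Omega_T)$, and each continuity equation holds in the respective space $L^2(0,T;X')$.
\end{lemma}

\begin{proof}
Let $R=M_ke^{KT}$, and let $\mathcal K\subset L^2(\Omega_T)^3$ be the closed convex set of functions with values in the box $Q=[0,R]^2\times[0,1]$. Given $(n^*,p^*,D^*)\in\mathcal K$, let $V$ be the potential generated by these densities, and solve the linear equations
\begin{gather*}
  \pa_tn=\diver(a(n^*)\na n-n^*\na V),\qquad \pa_tp=\diver(a(p^*)\na p+p^*\na V),\\
  \pa_tD=\diver(b_k(D^*)\na D+m_k(D^*)\na V)
\end{gather*}
with the initial and boundary conditions of the approximate problem. Let $S(n^*,p^*,D^*)\in\mathcal K$ be the pointwise projection of $(n,p,D)$ onto $Q$.

By Lions' theorem, $n-\bar n$, $p-\bar p$, and $D$ are bounded in their spaces $W(X)$, uniformly on $\mathcal K$. Hence $S(\mathcal K)$ is relatively compact. The map $S$ is also continuous. Indeed, if its arguments converge in $\mathcal K$, then the potentials converge in $L^2(0,T;H^1(\Omega))$. Along a subsequence, the coefficients converge boundedly a.e., and the solutions converge weakly in $W(X)$ and strongly in $L^2(\Omega_T)$. Their limit is the unique solution of the limiting linear problem, so the whole sequence converges. Schauder's theorem now gives a fixed point, for which $(n^*,p^*,D^*)$ is the projection of $(n,p,D)$.

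We show that $(n,p,D)$ itself takes values in $Q$. Test the equations with $\min\{n,0\}$, $\min\{p,0\}$, $\min\{D,0\}$, and $(D-1)^+$. Each of these functions vanishes at $t=0$, and the drift coefficient is zero wherever the test function is not. Hence $n,p\ge0$ and $0\le D\le1$.

Next, let $M(t)=M_ke^{Kt}$, and test the first two equations with $v=(n-M)^+$ and $w=(p-M)^+$, which vanish at $t=0$. We add the results, drop the diffusion terms, and use \eqref{2.chain2} and Lemma \ref{lem.drift}. Since $(n^2-M^2)^+=v^2+2Mv$, and likewise for $p$, this gives
\[
  \frac12\int_\Omega(v^2+w^2)(t)dx+\int_0^t\int_\Omega M'(v+w)dxds
  \le\frac K2\int_0^t\int_\Omega\big(v^2+w^2+2M(v+w)\big)dxds.
\]
The linear terms cancel because $M'=KM$, and Gronwall's lemma yields $v=w=0$. Thus $n,p\le M\le R$, and $(n,p,D)=(n^*,p^*,D^*)$ solves the approximate problem.
\end{proof}

\subsection{Uniform estimates}

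In this subsection, all bounds and constants are independent of $k$, and we omit the index $k$ of the solution.

\begin{lemma}[Electrons and holes]\label{lem.np}
The densities $n,p$ are bounded in $L^\infty(0,T;L^2(\Omega))$ and in $L^2(0,T;H^1(\Omega))$, and $V$ is bounded in $L^\infty(0,T;H^1(\Omega))$. The fields $a(n)\na n$, $a(p)\na p$, $J_n$, $J_p$ are bounded in $Y$.
\end{lemma}

\begin{proof}
Set $y=\|n-\bar n\|_2^2+\|p-\bar p\|_2^2$ and $I=\int_\Omega(a(n)|\na n|^2+a(p)|\na p|^2)dx$. As $0\le D\le1$, the Poisson equation gives $\|V\|_{H^1(\Omega)}^2\le C(1+y)$. Testing with $n-\bar n$ and $p-\bar p$, we find that
\[
  \frac12y'+I=\int_\Omega(J_n\cdot\na\bar n-J_p\cdot\na\bar p)dx+\int_\Omega(n\na n-p\na p)\cdot\na V\,dx.
\]
By Young's inequality and \eqref{1.a}, the first integral is at most
\[
  \frac I4+C\int_\Omega\big(a(n)+a(p)+(n+p)|\na V|\big)dx\le\frac I4+C(1+y).
\]
We split both terms of the second integral at the level $\bar M$. By Lemma \ref{lem.drift} with $R=M_ke^{KT}$, the parts with $n>\bar M$ and $p>\bar M$ add up to at most $\frac K2(\|n\|_2^2+\|p\|_2^2)\le C(1+y)$. Since $a\ge c$, the other two parts are bounded by
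\[
  \bar M\int_\Omega(|\na n|+|\na p|)|\na V|dx\le\frac I4+C(1+y).
\]
Hence $y'+I\le C(1+y)$. As $y(0)\le C$, Gronwall's lemma bounds $\sup_t y$ and $\int_0^TI\,dt$. This proves the claims for $n$, $p$, and $V$.

For the fluxes, define $q$ by $1/q=1/\beta-1/2$, so that $H^1(\Omega)\hookrightarrow L^q(\Omega)$. Then $n$ is bounded in $L^2(0,T;L^q(\Omega))$, and $n\na V$ is bounded in $L^2(0,T;L^\beta(\Omega))\subset Y$. Furthermore, $\sqrt{a(n)}\le C(1+n^{1/3})$ is bounded in $L^\infty(0,T;L^6(\Omega))\cap L^6(0,T;L^q(\Omega))$, and $\sqrt{a(n)}\na n$ is bounded in $L^2(\Omega_T)$. By H\"older's inequality, their product is bounded in $Y$. The same holds for $p$.
\end{proof}

\begin{lemma}[Vacancies]\label{lem.D}
The functions $D$ and $L_k(D)$ are bounded in $L^2(0,T;H^1(\Omega))$, and $J_D$ is bounded in $L^2(\Omega_T)$.
\end{lemma}

\begin{proof}
We test the equation for $D$ with $w=L_k(D)$ and apply \eqref{2.chain1} with $\bar u=0$. Since $m_k\le1$ and $0\le\int_0^sL_k\,d\sigma\le\int_0^1L\,d\sigma=1$ for $s\in[0,1]$, we obtain
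\[
  \int_{\Omega_T}|\na w|^2dxdt\le|\Omega|+\int_{\Omega_T}|\na V||\na w|\,dxdt.
\]
Thus $\na w$ is bounded in $L^2(\Omega_T)$, and so are $J_D$ and $\na D=\na w/b_k(D)$.

It remains to bound the mean value $w_\Omega(t)\ge0$ in $L^2(0,T)$. Fix $\theta\in(D^I_\Omega,1)$ and let $B=\{D(t)\le\theta\}$. The mass of $D$ is conserved, so $\theta|\Omega\setminus B|\le D^I_\Omega|\Omega|$, that is, $|B|\ge(1-D^I_\Omega/\theta)|\Omega|>0$. On $B$, we have $w_\Omega\le L(\theta)+|w-w_\Omega|$. Averaging over $B$ and using the Poincar\'e--Wirtinger inequality, we arrive at
\[
  w_\Omega\le L(\theta)+|B|^{-1/2}\|w-w_\Omega\|_2\le C(1+\|\na w\|_2).\qedhere
\]
\end{proof}

\subsection{Limit $k\to\infty$}

We denote the approximate fluxes by $J_{u,k}$. The bounds for them show that $\pa_tn_k$, $\pa_tp_k$ are bounded in $L^2(0,T;W_D^{1,3}(\Omega)')$ and $\pa_tD_k$ is bounded in $L^2(0,T;H^1(\Omega)')$. By the Aubin--Lions lemma, along a subsequence,
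\[
  (n_k,p_k,D_k)\to(n,p,D)\quad\text{in }L^2(\Omega_T),\text{ a.e., and weakly in }L^2(0,T;H^1(\Omega)).
\]
Consequently, $V_k\to V$ strongly in $L^2(0,T;H^1(\Omega))$, where $V$ solves \eqref{1.weakV}. The Dirichlet conditions and the inequalities $n,p\ge0$, $0\le D\le1$ are preserved. By \eqref{1.a} and the continuity of $a$, we have $a(n_k)\to a(n)$ in $L^2(\Omega_T)$. Hence
\[
  a(n_k)\na n_k\rightharpoonup a(n)\na n,\qquad n_k\na V_k\rightharpoonup n\na V
\]
weakly in $L^1(\Omega_T)$. By Lemma \ref{lem.np}, these limits also hold weakly in $Y$, for every admissible $\beta$. The same is true for $p_k$.

For the vacancies, we set $L(1)=\infty$, which makes $L:[0,1]\to[0,\infty]$ continuous. The inequalities
\[
  L(\min\{D_k,1-1/k\})\le L_k(D_k)\le L(D_k)
\]
show that $L_k(D_k)\to L(D)$ a.e. Fatou's lemma and Lemma \ref{lem.D} give $L(D)\in L^2(\Omega_T)$, so $D<1$ a.e. Being bounded in $L^2(0,T;H^1(\Omega))$, the sequence $L_k(D_k)$ converges weakly in this space to its pointwise limit $L(D)$. At almost every point, $m_k(D_k)=D_k$ for large $k$, and therefore $m_k(D_k)\to D$ boundedly a.e. We infer that
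\[
  J_{D,k}\rightharpoonup-(\na L(D)+D\na V)=J_D\quad\text{weakly in }L^2(\Omega_T).
\]

Thus the right-hand side of \eqref{1.weak} converges for every $t$ and every test function. Since $u_k(t)$ is bounded in $L^2(\Omega)$ and the initial data converge in $L^2(\Omega)$, the sequence $u_k(t)$ has a weak limit in $L^2(\Omega)$ for every $t$. After changing $(n,p,D,V)$ on a null set of times, we therefore have
\begin{equation}\label{2.everyt}
  (n_k,p_k,D_k,V_k)(t)\rightharpoonup(n,p,D,V)(t)\quad\text{in }L^2(\Omega)^3\times H^1(\Omega)\text{ for all }t\in[0,T],
\end{equation}
and \eqref{1.weak}--\eqref{1.weakV} hold. The limit inherits the bounds of Lemmas \ref{lem.np} and \ref{lem.D}, and the regularity of the time derivatives follows from \eqref{1.weak} and that of the fluxes. This proves Theorem \ref{thm.ex} except for \eqref{1.E}.

\subsection{Energy inequality}

Let $\Lambda<\infty$. Then $g(\bar n)$ and $g(\bar p)$ have bounded gradients in the Lipschitz domain $\Omega$, so they belong to $W^{1,\infty}(\Omega)$. By \eqref{1.a}, $|g(s)|\le C(1+|\log s|+s)$. Hence $\mathcal G(s|\bar n)$ and $\mathcal G(s|\bar p)$ are continuous in $s\ge0$ and bounded by $C(1+s^2)$. It follows that $E$ is finite and continuous on the closed convex subset $\{n,p\ge0,\ 0\le D\le1\}$ of $L^2(\Omega)^3\times H^1(\Omega)$. Being convex, it is also weakly lower semicontinuous there.

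Let $s_*=\F_{1/2}(g(\bar M)+1)$. Since $g(\sigma)-g(\bar n)\ge1$ for $\sigma\ge s_*$, we have $\mathcal G(s|\bar n)\ge s-s_*$, and likewise for $\bar p$. Together with $H\ge0$, this gives
\begin{equation}\label{2.mass}
  \int_\Omega(n+p)dx\le E(n,p,D,V)+c_0,\qquad c_0:=(2s_*+\|\bar V\|_\infty)|\Omega|.
\end{equation}

\begin{lemma}\label{lem.E}
Each approximate solution satisfies \eqref{1.E}, with $P$ formed from its own densities and fluxes and with $E^I$ replaced by its initial energy $E_k^I$.
\end{lemma}

\begin{proof}
We omit the index $k$ of the solution. Set $j_u=-z_uJ_u\in L^2(\Omega_T)$, so that $\pa_tu=\diver j_u$ for $u=n,p,D$, and let
\[
  f_n=f_p=g,\quad f_D=h,\qquad \bar\mu_n=g(\bar n)-\bar V,\quad\bar\mu_p=g(\bar p)+\bar V,\quad\bar\mu_D=0.
\]
For $\ell>\max\{\|g(\bar n)\|_\infty,\|g(\bar p)\|_\infty\}$, the cutoff $f_u^\ell=\max\{-\ell,\min\{f_u,\ell\}\}$ is Lipschitz continuous. We test the equation for $u$ with $f_u^\ell(u)+z_uV-\bar\mu_u$. With $\bar D:=1/2$, this function is the sum of $f_u^\ell(u)-f_u^\ell(\bar u)$, of $z_u(V-\bar V)$, and, if $u=D$, of $\bar V$. In particular, it is admissible. The first summand is covered by \eqref{2.chain1}, and the third one produces the time derivative of $\int_\Omega D\bar Vdx$. For the second one, \eqref{1.weakV} shows that $V-\bar V\in H^1(0,T;H^1_D(\Omega))$ and
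\[
  \sum_uz_u\langle\pa_tu,V-\bar V\rangle=\lambda^2\int_\Omega\na\pa_tV\cdot\na(V-\bar V)dx
  =\frac{\lambda^2}2\frac d{dt}\|\na(V-\bar V)\|_2^2.
\]
Let $E^\ell$ be the free energy with $g$ and $h$ replaced by their cutoffs. Summing over $u$, we obtain
\begin{equation}\label{2.El}
  E^\ell(t)+\sum_u\int_0^t\int_\Omega j_u\cdot\na(f_u^\ell(u)+z_uV)dxds
  =E^\ell(0)+\sum_u\int_0^t\int_\Omega j_u\cdot\na\bar\mu_u\,dxds.
\end{equation}

On the set $\{|f_u(u)|<\ell\}$, we have $j_u=m\na(f_u^\ell(u)+z_uV)$, where the mobility $m$ is $n$, $p$, or $m_k(D)$. As $0<m\le u$ there, the integrand on the left of \eqref{2.El} equals $|j_u|^2/m\ge|j_u|^2/u$. On the complement, it equals the integrable function $z_uj_u\cdot\na V$. As $\ell\to\infty$, the complement decreases to $\{n=0\}$, $\{p=0\}$, or $\{D=0\}\cup\{D=1\}$, respectively. There $j_u=0$ a.e., since both $\na u$ and the mobility vanish. So the contribution of the complement tends to zero. Moreover, $E^\ell\to E$ at times $0$ and $t$ by monotone convergence. Therefore,
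\[
  E(t)+\int_0^tP\,ds\le E_k^I+\int_0^t\int_\Omega(j_n\cdot\na\bar\mu_n+j_p\cdot\na\bar\mu_p)dxds,
\]
and in particular $P$ is integrable. By Young's inequality and \eqref{2.mass}, the last integral is at most $\frac12\int_0^tP\,ds+\frac\Lambda4\int_0^t(E+c_0)ds$. Gronwall's lemma, applied to $E(t)+c_0+\frac12\int_0^tP\,ds$, bounds this quantity by $(E_k^I+c_0)e^{\Lambda t/4}$, as claimed.
\end{proof}

It remains to let $k\to\infty$ in Lemma \ref{lem.E}. The continuity of $E$ gives $E_k^I\to E^I$, and \eqref{2.everyt} gives $E(n,p,D,V)(t)\le\liminf_kE(n_k,p_k,D_k,V_k)(t)$ for every $t$. By Lemma \ref{lem.E} and \eqref{2.mass}, the fields $\xi_k=J_{u,k}/\sqrt{u_k}$, set to zero on $\{u_k=0\}$, are bounded in $L^2(\Omega_T)$. A subsequence converges weakly to some $\xi$. Since $\sqrt{u_k}\to\sqrt u$ in $L^2(\Omega_T)$, the identity $J_{u,k}=\sqrt{u_k}\,\xi_k$ passes to the limit, and $J_u=\sqrt u\,\xi$. Consequently,
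\[
  \int_0^t\int_\Omega\frac{|J_u|^2}u\,dxds\le\int_0^t\int_\Omega|\xi|^2dxds
  \le\liminf_{k\to\infty}\int_0^t\int_\Omega\frac{|J_{u,k}|^2}{u_k}\,dxds\quad\text{for }u=n,p,D.
\]
This yields \eqref{1.E} and completes the proof of Theorem \ref{thm.ex}.\qed

\section{Proof of Theorem \ref{thm.bound}}\label{sec.bound}

We have $M_k\le M_0$ for all $k$. By Lemma \ref{lem.approx}, $n_k,p_k\le M_0e^{Kt}$, and this bound is preserved under a.e.\ convergence.\qed

\medskip
In particular, the right-hand side of \eqref{1.V} lies in $L^\infty(\Omega_T)$. Suppose, as in Assumption (A5) of \cite{HJP25}, that for some $r>3$ the solution to $\Delta V=f$ with the boundary conditions in \eqref{1.bc} satisfies $\|V\|_{W^{1,r}(\Omega)}\le C(1+\|f\|_{3r/(r+3)})$. Then $V\in L^\infty(0,T;W^{1,r}(\Omega))$, which is the remaining assertion of \cite[Theorem 2]{HJP25}.

\begin{appendix}
\section{Fermi--Dirac integrals}\label{sec.app}

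We prove \eqref{1.a}. For $j=\pm1/2$, let $I_j(y)=\int_0^\infty\sigma^j(1+e^{\sigma-y})^{-1}d\sigma$. Then $\F_{1/2}=2I_{1/2}/\sqrt\pi$. Differentiating under the integral and integrating by parts, we find that $\F_{1/2}'=I_{-1/2}/\sqrt\pi>0$. By dominated convergence,
\begin{align*}
  e^{-y}I_j(y)&=\int_0^\infty\frac{\sigma^j\,d\sigma}{e^y+e^\sigma}\to\Gamma(j+1)&&\text{as }y\to-\infty,\\
  y^{-j-1}I_j(y)&=\int_0^\infty\frac{\tau^j\,d\tau}{1+e^{y(\tau-1)}}\to\frac1{j+1}&&\text{as }y\to\infty,
\end{align*}
with the majorants $\sigma^je^{-\sigma}$ and, for $y\ge1$, $\tau^j\min\{1,e^{1-\tau}\}$. Hence $\F_{1/2}:\R\to(0,\infty)$ is a $C^1$ diffeomorphism, and $a$ is continuous and positive on $(0,\infty)$ with
\[
  a(\F_{1/2}(y))=\frac{\F_{1/2}(y)}{\F'_{1/2}(y)}=\frac{2I_{1/2}(y)}{I_{-1/2}(y)}.
\]
The first limit shows that $a(s)\to1$ as $s\to0$. The second one shows that $a(\F_{1/2}(y))/y$ and $\F_{1/2}(y)^{2/3}/y$ have finite positive limits as $y\to\infty$. Thus the continuous positive function $a(s)/(1+s^{2/3})$ has finite positive limits at $0$ and at $\infty$, and \eqref{1.a} follows.\qed
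\end{appendix}

\end{document}
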